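# Non-integrability of the Sasano system of type $A_5^{(2)}$ for all values of the parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sasano system of type $A_5^{(2)}$ couples two Painlevé III Hamiltonians and depends on three complex parameters. Stoyanova proved that it is not integrable by rational first integrals when it has a rational solution, which happens on a countable union of lines in the parameter space. We prove that, for all parameters and all $k$, the differential Galois group of the $k$-th variational equations along the generic solution is the full group of $k$-jets of symplectic maps. Consequently, no non-constant local first integral satisfies an algebraic differential equation in the phase variables. In particular, there is no non-constant algebraic, elementary or Liouvillian first integral. Moreover, the generic solution cannot be reduced to classical functions and to equations of order at most three.

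## 1. Introduction

Sasano constructed a series of higher order polynomial Hamiltonian systems whose Bäcklund transformations form affine Weyl groups. The system of type $A_5^{(2)}$ [Sa] is

$$
\begin{aligned}
t\dot x&=2x(xy+zw)-x^2+\beta x+t(4w-1), & t\dot y&=-2y(xy+zw)+2xy-\beta y+\alpha_0,\\
t\dot z&=2z(xy+zw)-z^2+\beta z+t(4y-1), & t\dot w&=-2w(xy+zw)+2zw-\beta w+\alpha_1 .
\end{aligned}\tag{1.1}
$$

Here $\beta=\alpha_0+\alpha_1+\alpha_3$, and the complex parameters satisfy $\alpha_0+\alpha_1+2\alpha_2+\alpha_3=\frac12$. The canonical pairs are $(x,y)$ and $(z,w)$, and the Hamiltonian $H$ is given by

$$
tH=(xy+zw)^2-x^2y-z^2w+\beta(xy+zw)-\alpha_0x-\alpha_1z+t(4yw-y-w).
$$

Adding a variable $F$ conjugate to $t$ gives the *extended system*, with the autonomous Hamiltonian $\widehat H=H+F$.

Three lines of work bear on the integrability of such systems. Nishioka [Ni] and Umemura [U] proved the irreducibility of the first Painlevé transcendents by differential algebra. Malgrange's Galois groupoid [Ma] was computed for various Painlevé equations in [C, CL, CW, CD], and Nogueira and Reis [NR] recently decided the transversal imprimitivity of these equations for each parameter value. These works concern order two. The non-integrability results for Sasano systems [St1, St2, St3] use the Morales–Ramis–Simó theory [MRS], which requires an explicit particular solution. The strongest result for (1.1) known to us is the following.

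**Theorem 1.1 (Stoyanova [St3]).** *If (1.1) has a rational solution, then the extended system is not Liouville integrable by rational first integrals.*

By Matsuda's classification [Mat], the hypothesis holds only on a countable union of lines in the three-dimensional parameter space. The conclusion leaves open the existence of one additional integral. We remove both restrictions, without using Theorem 1.1.

Let $K=\mathbb C(t,x,y,z,w)$, with the derivation $D=d/dt$ defined by (1.1). Then $\phi=(x,y,z,w)\in K^4$ is a solution, called the *generic solution*. Let $\mathcal G_k$ be the group of $k$-jets of symplectic germs $(\mathbb C^4,0)\to(\mathbb C^4,0)$. Let $G_k\subset\mathcal G_k$ be the differential Galois group over $K$ of the $k$-th variational equations along $\phi$ (see Section 2.1). The first key result concerns the first variational equations.

**Theorem 1.2.** *For all values of the parameters, (1.1) has no non-constant algebraic first integral, and $G_1=\mathrm{Sp}_4(\mathbb C)$.*

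The second key result concerns the second variational equations.

**Theorem 1.3.** *For all values of the parameters, $G_2=\mathcal G_2$.*

Together they give the main theorem.

**Theorem 1.4.** *The following hold for all values of the parameters.*

1. *$G_k=\mathcal G_k$ for every $k\ge1$.*
2. *Let $f$ be a non-constant holomorphic first integral of (1.1) on a domain in $\mathbb C^*\times\mathbb C^4$. Then $f$ and all its partial derivatives with respect to $x,y,z,w$ are algebraically independent over $K$.*
3. *Every algebraic first integral of the extended system is a function of $\widehat H$. In particular, this system is not integrable by rational first integrals.*
4. *Let $\phi$ be a solution whose components are algebraically independent over $\mathbb C(t)$. Over any differential field containing $\mathbb C(t)$, the transcendence degree of $\phi$ is $0$ or $4$. Moreover, $\phi$ lies in no finite tower of differential fields over $\mathbb C(t)$ in which each step is strongly normal or has transcendence degree at most three.*

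Part 1 says that the Galois groupoid is as large as the symplectic structure allows. Part 2 excludes elementary and Liouvillian first integrals. It also excludes those that are algebraic in $x,y,z,w$ with arbitrary analytic coefficients in $t$. Indeed, in all these cases the derivatives in question generate a field of finite transcendence degree. Part 4 is irreducibility in the sense of Nishioka and Umemura, with order one replaced by order three. Thus the generic solution is never expressible through Painlevé transcendents. We do not classify the special solutions of smaller transcendence degree.

The proof treats (1.1) near $t=\infty$ as a perturbation of an integrable system that contains no parameters. Several ideas come from earlier work.

- Żołądek and Filipuk [ZF] used such limits and elliptic integrals to exclude algebraic integrals of the Painlevé equations. Genus two curves in autonomous limits were studied by Nakamura [Na].
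- Treating the linear part first and then excluding an affine structure follows the plan of [C, CW].
- Jaoui [J] used variational equations along the generic solution to prove minimality statements like part 4.
- Our normal form is a four-dimensional analogue of those in [B, Kl]. A residue obstruction along a formal solution appears in [NR].
- The computation along homoclinic loops is Melnikov's method [Me].

Section 2 collects the general tools. Sections 3, 4 and 5 contain the proofs of Theorems 1.2, 1.3 and 1.4, respectively.

## 2. Preliminaries

### 2.1. Variational equations and differential Galois theory

The group $\mathcal G_k$ is a connected linear algebraic group. Its Lie algebra is $S^2\oplus\dots\oplus S^{k+1}$ with the truncated Poisson bracket, where $S^d$ is the space of forms of degree $d$ on $\mathbb C^4$. Each $S^d$ is an irreducible $\mathrm{Sp}_4$-module.

Write (1.1) as $\dot\phi=V(t,\phi)$. The $k$-jet $A_k$ of the vector field $c\mapsto V(t,\phi+c)-V(t,\phi)$ lies in $\mathrm{Lie}(\mathcal G_k)\otimes K$. The *$k$-th variational equations* are

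$$
D\Phi=A_k\circ\Phi ,\tag{2.1}
$$

where $\Phi$ is a $k$-jet. For each representation $Z$ of $\mathcal G_k$, the operator $D-A_k$ makes $Z\otimes K$ a differential module.

Suppose that the field of constants of $K$ is $\mathbb C$, as we shall prove. Then (2.1) has a solution $\Phi\in\mathcal G_k(L_k)$ generating a Picard–Vessiot extension $L_k/K$. The Galois group acts by $\Phi\mapsto\Phi\circ\gamma$, which identifies it with a closed subgroup $G_k\subset\mathcal G_k$. Changing $\Phi$ conjugates this subgroup. We use the following standard facts [PS, Chapters 1 and 2].

- The fixed field of $G_k$ is $K$, and truncation maps $G_{k+1}$ onto $G_k$.
- The map $Z'\mapsto\Phi Z'$ identifies the $G_k$-stable subspaces of $Z$ with the differential submodules of $Z\otimes K$. The same holds for the identity component $G_k^0$ and the algebraic closure $\overline K$.

**Lemma 2.1.**

1. *A proper irreducible Lie subalgebra of $\mathfrak{sp}_4$ is a principal $\mathfrak{sl}_2$. It is its own normalizer, and its non-zero nilpotent elements have a single Jordan block.*
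2. *A proper closed subgroup of $\mathcal G_2=\mathrm{Sp}_4\ltimes S^3$ that maps onto $\mathrm{Sp}_4$ is conjugate to $\mathrm{Sp}_4$.*
3. *For $k\geq 2$, a closed subgroup of $\mathcal G_k$ that maps onto $\mathcal G_2$ equals $\mathcal G_k$.*

*Proof.* In 1 the subalgebra is semisimple. The only semisimple algebras with a faithful irreducible symplectic module of dimension four are $\mathfrak{sp}_4$ and $\mathfrak{sl}_2$, the latter acting on binary cubics. Its centralizer is zero by Schur's lemma, which gives the claim on the normalizer.

In 2 the intersection with $S^3$ is a proper submodule, hence zero. So the subgroup is a Levi factor, and Levi factors are conjugate.

For 3, the bracket $\{S^3,S^d\}$ is a non-zero submodule of $S^{d+1}$, so equals it. Descending induction on $d$ now shows that the Lie algebra of the subgroup contains $S^d$ for every $d\geq3$. $\square$

### 2.2. Tools at the irregular singularity

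**Theorem 2.2 (Ito [I], two degrees of freedom).** *Let $h$ be a holomorphic Hamiltonian near an equilibrium with eigenvalues $\pm\lambda_1,\pm\lambda_2$, where $\lambda_1,\lambda_2$ are linearly independent over $\mathbb Q$. Let $g$ be a holomorphic first integral functionally independent of $h$. Then there are holomorphic canonical coordinates $u_j,v_j$ in which $h$ and $g$ are functions of $u_1v_1,u_2v_2$, and $h=\mathrm{const}+\lambda_1u_1v_1+\lambda_2u_2v_2+\cdots$.*

**Lemma 2.3.** *Let $(\mathcal F,X)$ be a differential field containing $\mathbb C$ in its constants. Let $\epsilon\in\mathcal F\setminus X\mathcal F$, and let $N$ be a nilpotent complex matrix. Every subspace $E\subset\mathcal F^n$ stable under $X-\epsilon N$ is stable under $N$.*

*Proof.* Adjoin a transcendental element $\ell$ with $X\ell=\epsilon$. This adds no constants, because $\epsilon\notin X\mathcal F$. The space $e^{-\ell N}(E\otimes\mathcal F(\ell))$ is stable under $X$, so its reduced echelon basis has constant entries. It is therefore fixed by the automorphism $\ell\mapsto\ell+1$, which gives $e^{-N}E=E$. Finally, $N$ is a polynomial in $e^{-N}$. $\square$

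## 3. Proof of Theorem 1.2

Put

$$
t=s^2/4,\qquad x=-s\xi/2,\qquad z=-s\zeta/2,\qquad \epsilon=1/s .
$$

Then $tH=\frac{s^2}{4}(h+\epsilon h_1)$, where

$$
h=(y\xi+w\zeta)^2-y\xi^2-w\zeta^2+4yw-y-w,\qquad h_1=2\alpha_0\xi+2\alpha_1\zeta-2\beta(y\xi+w\zeta).
$$

Let $\theta=\xi\,dy+\zeta\,dw$, $\omega=d\theta$ and $\mathcal L=\xi\partial_\xi+\zeta\partial_\zeta$. For a function $G$, write $X_G=G_\xi\partial_y+G_\zeta\partial_w-G_y\partial_\xi-G_w\partial_\zeta$. The system (1.1) becomes the polynomial vector field

$$
X=\frac d{ds}=\frac s2D=X_h+\epsilon X_1-\epsilon^2\partial_\epsilon,\qquad X_1=X_{h_1}-\mathcal L .\tag{3.1}
$$

Its flow preserves the form $s\omega$ on the fibres $s=\mathrm{const}$. Put $K_0=\mathbb C(y,w,\xi,\zeta)$.

We first study the limit field $X_h$. Define $\mu_j,p_j$ by

$$
y+w=1+\mu_1\mu_2,\qquad 4yw=(\mu_1+\mu_2)^2,\qquad \theta=p_1\,d\mu_1+p_2\,d\mu_2 .
$$

With $P(\mu)=\mu^3-\mu$ we have

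$$
h=\frac{P(\mu_1)(p_1^2+1)-P(\mu_2)(p_2^2+1)}{\mu_1-\mu_2}.\tag{3.2}
$$

Indeed, in the coordinates $e_1=\mu_1+\mu_2$, $e_2=\mu_1\mu_2$, with momenta $\pi_1,\pi_2$, both sides equal

$$
(e_1^2-e_2-1)(\pi_1^2+1)+2e_1e_2\pi_1\pi_2+e_2(e_2+1)\pi_2^2 .
$$

So the variables separate, and the equations

$$
P(\mu_j)(p_j^2+1)=h\mu_j+g,\qquad j=1,2,\tag{3.3}
$$

define a second integral $g$ of $X_h$. It lies in $K_0(e_1)$ and changes sign with $e_1$. Hence $g^2\in K_0$. By (3.3), $h,g,y,w$ is a transcendence basis of $\overline{K_0}$.

The point $O=\{y=w=\frac14,\ \xi=\zeta=0\}$ is an equilibrium of $X_h$. The linearization splits into parts that are even and odd under $(y,\xi)\leftrightarrow(w,\zeta)$. Its eigenvalues are $\pm\lambda_1,\pm\lambda_2$, where

$$
\lambda_1=1,\qquad \lambda_2=i\sqrt2 .
$$

At $O$ we take $\mu_1=\frac12$ and $\mu_2=-1$. Since $(y-w)^2=(1-\mu_1^2)(1-\mu_2^2)$, the functions $\mu_1$ and $\sqrt{1+\mu_2}$ are local coordinates in the $(y,w)$-plane. Thus $\mu_1,p_1,g$ are holomorphic at $O$, and $h(O)=g(O)=-\frac14$.

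The relation (3.3) defines the genus two curves

$$
\mathcal C:\quad \nu^2=P(\mu)\big(h\mu+g-P(\mu)\big),\qquad \nu=P(\mu)p .
$$

The form $\sigma=p\,d\mu$ has double poles at the two points at infinity and no other poles. It has no residues, since $p^2=-1+O(\mu^{-2})$.

For $(h,g)$ near $(-\frac14,-\frac14)$, two branch points lie near $\frac12$ and two near $-1$. Let $\gamma_1$ be a lift to $\mathcal C$ of a small circle around $\frac12$. Let $\gamma_2$ be a lift of a small circle around $-1$, traversed twice. The lifts are fixed in the next proof. Put

$$
J_j(h,g)=\frac1{2\pi i}\oint_{\gamma_j}\sigma,\qquad \Pi_j=(J_j,\ \partial_hJ_j,\ \partial_gJ_j).
$$

**Lemma 3.1.** *There are holomorphic canonical coordinates $u_j,v_j$ at $O$ with $u_jv_j=J_j$. The functions $J_1,J_2$ are local coordinates in the $(h,g)$-plane, and*

$$
h=h_0(J)=-\tfrac14+\lambda_1J_1+\lambda_2J_2-\tfrac12J_1^2-\tfrac14J_2^2+O(|J|^3).\tag{3.4}
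$$

*Proof.* Write $h+\frac14=a+b$ and $g+\frac14=a-\frac b2$. Put

$$
\rho=\sqrt{\mu(1-\mu)},\qquad \psi=\frac a{\mu-\frac12}+\frac b{\mu+1},
$$

with $\rho(\frac12)=\frac12$ and $\rho(-1)=\lambda_2$. On the two circles, (3.3) has the solution

$$
p=\frac{\frac12-\mu}{\rho}+\frac{\psi}{2\rho}+\frac{\psi^2}{8\rho\,(\mu-\frac12)}+O_3 ,
$$

where $O_3$ denotes terms of degree at least three in $a,b$. This fixes the lifts.

We have $1/\rho=2+4(\mu-\frac12)^2+\cdots$ at $\frac12$, and $\lambda_2/\rho=1+\frac34(\mu+1)+\cdots$ at $-1$. Taking residues gives

$$
J_1=a+\tfrac12a^2-\tfrac29ab+\tfrac19b^2+O_3,\qquad
\lambda_2J_2=b+\tfrac29ab-\tfrac{17}{72}b^2+O_3 .
$$

Thus $J_1,J_2$ are local coordinates. Adding the two formulas gives $J_1+\lambda_2J_2=h+\frac14+\frac12a^2-\frac18b^2+O_3$, which is (3.4).

Now take the coordinates of Theorem 2.2. Let $(\mu_j,p_j)$ run over $\gamma_j$, with the other pair fixed on the other cycle. This gives a closed loop near $O$, over which $\theta$ has integral $2\pi iJ_j$. For generic $(h,g)$, the loop lies in a level set of $(u_1v_1,u_2v_2)$, which is a product of two annuli. Since $\theta-\sum v_l\,du_l$ is exact, each $J_j$ is an integer combination of $u_1v_1,u_2v_2$. Comparing (3.4) with Theorem 2.2, and using the independence of $\lambda_1,\lambda_2$ over $\mathbb Q$, we get $J_j=u_jv_j$. $\square$

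**Lemma 3.2.** *The six components of $\Pi_1,\Pi_2$ are algebraically independent over $\overline{K_0}$.*

*Proof.* We first show that the monodromy group of the family $\mathcal C$ is Zariski dense in $\mathrm{Sp}(H_1(\mathcal C,\mathbb C))$. The cubic $P(\mu)-h\mu-g$ is an arbitrary monic cubic whose roots have sum zero. Consider the subfamily

$$
(\mu-c)\big((\mu+c/2)^2+9\big)
$$

with base point $c=i$. Move $c$ along the segments to $-1$, $0$, $1$ and $2i$. Each motion ends in one simple collision of branch points.

The four vanishing cycles $\delta_1,\dots,\delta_4$ lie over the segments from $i$ to $-1,0,1,\frac52i$. These segments meet only at $i$, so $\delta_j\cdot\delta_l=\pm1$ for $j\ne l$. The Pfaffian of the intersection matrix is odd, so the cycles form a basis of $H_1(\mathcal C,\mathbb C)$.

By the Picard–Lefschetz formula, the monodromy group contains a non-trivial transvection along each $\delta_j$. Identify $\mathfrak{sp}(H_1)$ with $S^2H_1$. The Lie algebra of the Zariski closure contains each $\delta_j^2$, and hence each bracket $[\delta_j^2,\delta_l^2]$. For $j\neq l$ this bracket is a non-zero multiple of $\delta_j\delta_l$. Density follows.

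Next, the classes of $\sigma$, $\partial_h\sigma=\mu\,d\mu/2\nu$ and $\partial_g\sigma=d\mu/2\nu$ are linearly independent in $H^1(\mathcal C,\mathbb C)$. Otherwise $\sigma$ plus a holomorphic form would equal $df$, where $f$ has at most simple poles at infinity and no others. Then $f$ is affine in $\mu$, so $df$ is even under $\nu\mapsto-\nu$. The other side is odd and non-zero, a contradiction. So the period map $\Pi:H_1(\mathcal C,\mathbb C)\to\mathbb C^3$ is onto, with a one-dimensional kernel $\mathbb Ce$.

Suppose that $\Pi_1,\Pi_2$ satisfy a polynomial relation over $\mathbb C[h,g]$. The cycles $\gamma_1,\gamma_2$ are disjoint, and they are independent by Lemma 3.1. By analytic continuation, Zariski density and Witt's theorem, the relation holds for $(\Pi\gamma,\Pi\gamma')$ whenever $\gamma,\gamma'$ are independent and $\gamma\cdot\gamma'=0$.

A generic point of $\mathbb C^3\times\mathbb C^3$ has this form. Indeed, it lifts to a pair $\gamma,\gamma'$ with $e\cdot\gamma'\neq0$, and we may add a multiple of $e$ to $\gamma$. So the relation is trivial.

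The periods do not depend on $y,w$. Hence they remain independent over $\mathbb C(h,g,y,w)$ and its algebraic closure. $\square$

We now return to $X$. Let $\mathcal O$ be the ring of holomorphic germs at $O$. In coordinates $u,v,\epsilon$ put

$$
T_j=u_j\partial_{u_j}-v_j\partial_{v_j},\qquad
\mathcal L_0=\tfrac12\sum_j(u_j\partial_{u_j}+v_j\partial_{v_j}),\qquad
\mathcal E=\epsilon\partial_\epsilon+\mathcal L_0 .
$$

**Lemma 3.3.** *The coordinates of Lemma 3.1 extend to coordinates $u_j,v_j\in\mathcal O[[\epsilon]]$, canonical for $\omega$, in which*

$$
X=\mathcal H_1T_1+\mathcal H_2T_2-\epsilon\mathcal E .\tag{3.5}
$$

*Here $\mathcal H\in\mathbb C\{J_1,J_2\}[[\epsilon]]$ satisfies $\mathcal H(J,0)=h_0(J)$. Subscripts on $\mathcal H$ denote derivatives in $J$, evaluated at $(u_1v_1,u_2v_2,\epsilon)$.*

*Proof.* Start with the coordinates of Lemma 3.1. The field $\mathcal L-\mathcal L_0$ preserves $\omega$, so it is Hamiltonian near $O$. Thus $X=X_G-\epsilon\mathcal E$ with $G\in\mathcal O[[\epsilon]]$ and $G=h+O(\epsilon)$. For $n\ge1$ and $\chi\in\mathcal O$,

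$$
[\epsilon\mathcal E,\epsilon^nX_\chi]=\epsilon^{n+1}X_{(n-1)\chi+\mathcal L_0\chi}.
$$

Hence conjugation by $\exp(\epsilon^nX_\chi)$ preserves this form of $X$. It changes $G$ by $\pm\epsilon^nX_h\chi+O(\epsilon^{n+1})$.

On functions of weight $m\in\mathbb Z^2$ for $(T_1,T_2)$, the operator $X_h$ is multiplication by $m_1\partial_1h_0+m_2\partial_2h_0$. Since $\lambda_2/\lambda_1$ is not real, these factors are bounded away from zero near $O$, uniformly in $m\ne0$. So a convergent $\chi$ removes all terms of non-zero weight from the coefficient of $\epsilon^n$ in $G$. Induction on $n$ finishes the proof. $\square$

From now on $u,v$ denote these coordinates, and $\mathcal A=\mathbb C[[u,v,\epsilon]]\supset\mathcal O[[\epsilon]]$. By (3.5), the elements

$$
I_j=u_jv_j/\epsilon\ \in\ sJ_j+\mathcal O[[\epsilon]]\tag{3.6}
$$

satisfy $XI_j=0$.

**Lemma 3.4.**

1. *If $0\neq Q\in\mathcal A$ divides $XQ$, then $Q$ is a unit times a polynomial $Q^\flat(u,v,\epsilon)$ that is a common eigenvector of $T_1,T_2,\mathcal E$.*
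2. *The equation $Xf=\epsilon$ has no solution algebraic over $\operatorname{Frac}\mathcal A$.*

*Proof.* In 1 we may assume $\epsilon\nmid Q$. Let $\mathfrak m$ be the maximal ideal. On $\mathcal A/\mathfrak m^n$, the operator $X$ is the sum of the semisimple operator $S=\lambda_1T_1+\lambda_2T_2$ and a commuting nilpotent operator. So $S$ is a polynomial in $X$ there. Each $T_j$ is a polynomial in $S$, since $\lambda_1,\lambda_2$ are independent over $\mathbb Q$.

Ideals of $\mathcal A$ are closed, so $T_jQ\in(Q)$. Now (3.5) gives $\epsilon\mathcal EQ\in(Q)$, whence $\mathcal EQ\in(Q)$. Therefore $(Q)$ contains the $\mathcal E$-homogeneous components of $Q$. The lowest component $Q^\flat$ generates $(Q)$. Finally, $T_jQ^\flat\in(Q^\flat)$ has the same $\mathcal E$-weight as $Q^\flat$, so it is a constant multiple of $Q^\flat$.

In 2, taking a normalized trace, we may assume $f=A/Q$ with $A,Q\in\mathcal A$ coprime. Then $Q$ divides $XQ$, so we may assume $Q=Q^\flat$. Thus $f$ is a formal sum of common eigenvectors of $T_1,T_2,\mathcal E$. Since $X$ commutes with $T_1,T_2$, the part $f_0$ of $(T_1,T_2)$-weight zero satisfies $Xf_0=\epsilon$. This means $\mathcal Ef_0=-1$. But $\mathcal Ef_0$ has no component of $\mathcal E$-weight zero. $\square$

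The differential module of the first variational equations over $\overline K$ is

$$
W=\operatorname{Der}(\overline K/\mathbb C)/\overline KX,\qquad \partial Y=[X,Y].
$$

Each class in $W$ has a unique representative that kills $s$. On these representatives, $s\omega$ defines a horizontal symplectic form $\Omega$.

Let $\mathcal F$ be the algebraic closure of $\operatorname{Frac}\mathcal O[[\epsilon]]$. We realize it inside the field of Puiseux series in $\epsilon$ over $\overline{\operatorname{Frac}\mathcal O}$. Then $\overline K\subset\mathcal F$, and the Puiseux coefficients of the elements of $\overline K$ lie in $\overline{K_0}$.

Let $B_{jl}\in\mathbb C\{J\}[[\epsilon]]$ be the solution without constant term of $\mathcal EB_{jl}=\mathcal H_{jl}-\mathcal H_{jl}(0)$, where $J_j=u_jv_j$. Put

$$
\eta_j=\frac{du_j}{u_j}+\frac{ds}{2s}-\mathcal H_j\,ds+\sum_lB_{jl}\,dI_l .
$$

The forms $dI_1,dI_2,\eta_1,\eta_2$ vanish on $X$ and give linear coordinates on $W\otimes\mathcal F$. Since $B$ is symmetric, $\Omega=\sum dI_j\wedge\eta_j$. From (3.4) and (3.5) we obtain the Lie derivatives

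$$
L_X\,dI_j=0,\qquad L_X\eta_j=\epsilon c_j\,dI_j,\qquad c_1=-1,\quad c_2=-\tfrac12 .
$$

In these coordinates, therefore, $\partial=X-\epsilon N$, where $dI_j\circ N=0$ and $\eta_j\circ N=c_j\,dI_j$. We have $N\ne0$, $N^2=0$ and

$$
\Omega(Y',NY)=\sum_jc_j\,dI_j(Y)\,dI_j(Y').\tag{3.7}
$$

In particular, $N\in\mathfrak{sp}(W\otimes\mathcal F)$. By Lemma 3.4, Lemma 2.3 applies to $\mathcal F$.

**Proposition 3.5.** *The module $W$ has no proper non-zero $\partial$-stable subspace.*

*Proof.* In the coordinates $s,h,g,y,w$, consider $Y_0=\partial_s$, $Y_1=\epsilon\partial_h$ and $Y_2=\epsilon\partial_g$. By (3.6),

$$
\widetilde\Pi_j:=\big(dI_j(Y_0),dI_j(Y_1),dI_j(Y_2)\big)=\Pi_j+O(\epsilon).
$$

For $0\neq b\in\overline K^{\,3}$, let $b^0\in\overline{K_0}^{\,3}\setminus\{0\}$ be its leading Puiseux coefficient. If $Y=\sum b_nY_n$, then the leading coefficient of $dI_j(Y)$ is $b^0\cdot\Pi_j$, which is non-zero by Lemma 3.2. So $Y_0,Y_1,Y_2$ span a three-dimensional subspace $U\subset W$.

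Suppose that $E$ is a proper non-zero stable subspace. Its orthogonal $E^\perp$ is also stable, so we may assume $\dim E\le2$. By Lemma 2.3, $N$ preserves $E\otimes\mathcal F$.

If $\dim E=2$, choose non-zero vectors $Y\in E\cap U$ and $Y'\in E^\perp\cap U$, with coordinates $b,b'$. Then $\Omega(Y',NY)=0$, and (3.7) gives

$$
c_1(b^0\cdot\Pi_1)(b'^0\cdot\Pi_1)+c_2(b^0\cdot\Pi_2)(b'^0\cdot\Pi_2)=0 .
$$

This contradicts Lemma 3.2.

If $\dim E=1$, then $NE=0$, since $N$ is nilpotent. Hence $dI_1$ and $dI_2$ vanish on $E$. So $E^\perp\otimes\mathcal F$ is the kernel of a non-zero combination of $dI_1,dI_2$. Choose two independent vectors in $E^\perp\cap U$, with coordinates $b,b'$. The form $dI_1\wedge dI_2$ vanishes on this pair, that is,

$$
(b\times b')\cdot(\widetilde\Pi_1\times\widetilde\Pi_2)=0 .
$$

Hence $(b\times b')^0\cdot(\Pi_1\times\Pi_2)=0$, again contradicting Lemma 3.2. $\square$

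*Proof of Theorem 1.2.* If $f\in\overline K\setminus\mathbb C$ and $Xf=0$, then the kernel of $df$ is a stable hyperplane in $W$. So there is no such $f$, and $G_k$ is defined.

By Proposition 3.5, $G_1^0$ acts irreducibly. Suppose that $G_1\neq\mathrm{Sp}_4$. By Lemma 2.1, $\mathrm{Lie}(G_1)$ corresponds to a $\partial$-stable principal subalgebra $\mathfrak g\cong\mathfrak{sl}_2$ of $\mathfrak{sp}(W)$. On $\operatorname{End}(W)\otimes\mathcal F$ we have $\partial=X-\epsilon\operatorname{ad}N$. By Lemma 2.3, $N$ normalizes $\mathfrak g\otimes\mathcal F$, and hence belongs to it. This is impossible, since $N\ne0$ and $N^2=0$. $\square$

## 4. Proof of Theorem 1.3

If Theorem 1.3 fails, the flow preserves a rational connection. To locate its poles, we show that invariant hypersurfaces avoid the point $(O,0)$. Let $\tau$ be the time of $X_h$.

**Lemma 4.1.** *For $j=1,2$, the field $X_h$ has a solution $\Gamma_j$ that is rational in $e^{\lambda_j\tau}$ and tends to $O$ as $\operatorname{Re}(\lambda_j\tau)\to\pm\infty$. Along any line $\operatorname{Im}(\lambda_j\tau)=\mathrm{const}$ that avoids its poles, $\int_{\Gamma_j}\theta\ne0$.*

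*Proof.* On the invariant plane $y=w$, $\xi=\zeta$, the equations are $y'=(4y^2-2y)\xi$ and $\xi'=(1-4y)(1+\xi^2)$. We take

$$
\Gamma_1:\qquad y=w=\tfrac14(1+\operatorname{sech}\tau),\qquad \xi=\zeta=1/\sinh\tau .
$$

Here $\theta=-\frac12\operatorname{sech}^2\tau\,d\tau$, and the integral is $-1$.

Since $P'(\frac12)=-\frac14$, formula (3.2) shows that the curve $\mu_1=\frac12$, $p_1=0$, $h=-\frac14$ is invariant. On it, with $\rho^2=\mu_2(1-\mu_2)$,

$$
p_2=(\tfrac12-\mu_2)/\rho,\qquad \mu_2'=2(1+\mu_2)\rho,\qquad \theta=d\rho .
$$

Put $S=\sinh\lambda_2\tau$. A solution $\Gamma_2$ is given by

$$
\mu_2=\frac{1+S^2}{1-S^2},\qquad \rho=\frac{\lambda_2S\cosh\lambda_2\tau}{1-S^2},\qquad
y=\frac{(\sqrt3+iS)^2}{4(1-S^2)},\qquad w=\frac{(\sqrt3-iS)^2}{4(1-S^2)} .
$$

The momenta are found from $(y',w')=(h_\xi,h_\zeta)$. This is a linear system whose determinant $4yw(1-y-w)$ does not vanish at $O$. So $\xi,\zeta$ are rational in $e^{\lambda_2\tau}$ and tend to zero at both ends. The integral is the increment of $\rho$, namely $-2\lambda_2$. $\square$

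**Proposition 4.2.** *Let $Q\in\mathbb C[y,w,\xi,\zeta,\epsilon]$ divide $XQ$, and suppose that $\epsilon\nmid Q$. Then $Q(O,0)\neq0$.*

*Proof.* By Lemma 3.4, $Q=\upsilon Q^\flat$, where $\upsilon$ is a unit of $\mathcal A$ and

$$
Q^\flat=u_1^{m_1}v_1^{n_1}u_2^{m_2}v_2^{n_2}\,\epsilon^d\varphi(I_1,I_2),\qquad m_1n_1=m_2n_2=0 .
$$

Here $\varphi$ is a polynomial of degree exactly $d$, since $\epsilon\nmid Q^\flat$. We must show that $Q^\flat$ is constant.

Expand $Q=\upsilon Q^\flat$ in powers of $\epsilon$. Inductively, each coefficient of $\upsilon$ is a power series that is a quotient of convergent series, so it converges. Truncate $u,v,\upsilon$ modulo $\epsilon^r$, where $r>1+\deg Q^\flat$. They become holomorphic near $(O,0)$ and satisfy

$$
Q=\upsilon Q^\flat+O(\epsilon^r),\qquad X(u_jv_j)=-\epsilon u_jv_j+O(\epsilon^r).\tag{4.1}
$$

*The return map.* Consider $\Gamma=\Gamma_1$. On its two ends $J_1=J_2=0$, so there $X_h=\lambda_1T_1+\lambda_2T_2$. At these ends the coordinates are power series in $e^{\lambda_1\tau}$ and $e^{-\lambda_1\tau}$, respectively. Hence $\Gamma$ leaves $O$ along the $u_1$-axis and returns along the $v_1$-axis.

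Fix points $P_-$ and $P_+$ on these ends, close to $O$. Let $\Psi$ be the flow of $X$ along the path in the time plane that takes $(P_-,0)$ to $(P_+,0)$. It is holomorphic near $(P_-,0)$, and $\epsilon\circ\Psi=\epsilon+O(\epsilon^2)$. Since $XQ/Q$ is a polynomial, $(Q\circ\Psi)/Q$ is holomorphic and non-vanishing there.

For $\epsilon=0$, the map $\Psi$ preserves $h$ and the rational function $g^2$. Since $g(P_\pm)=-\frac14$, it preserves $g$, and hence $J_1,J_2$. Therefore $\big((u_jv_j)\circ\Psi-u_jv_j\big)/\epsilon$ is holomorphic near $(P_-,0)$. Let $M_j$ be its value at that point.

Write $h_0(u_1v_1,u_2v_2)=h+\epsilon\chi+O(\epsilon^2)$. By (4.1), $X_h\chi=-X_1h$ on both ends of $\Gamma$. The first order increment of $h_0(u_1v_1,u_2v_2)$ under $\Psi$ is thus

$$
\lambda_1M_1+\lambda_2M_2=\chi(P_+)-\chi(P_-)+\int_{P_-}^{P_+}X_1h\,d\tau=\int_\Gamma X_1h\,d\tau .
$$

Now $X_1h=-X_hh_1-\theta(X_h)$, and $h_1$ has the same limit at both ends of $\Gamma$. By Lemma 4.1,

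$$
\lambda_1M_1+\lambda_2M_2=-\int_\Gamma\theta\ne0 .\tag{4.2}
$$

*Comparison of leading terms.* Let $\kappa=u_1(P_-)$. For $A,B,C\in\mathbb C$ and $\delta\to0$, consider the point

$$
(u_1,v_1,u_2,v_2,\epsilon)=(\kappa,\ \delta^2A/\kappa,\ \delta B,\ \delta C,\ \delta^2).
$$

At its image under $\Psi$ we have

$$
v_1=v_1(P_+)+O(\delta),\qquad (u_2,v_2)=\delta(B',C')+O(\delta^2),\qquad u_1v_1=\delta^2(A+M_1)+O(\delta^3).
$$

Here $(B',C')$ is a linear function of $(B,C)$, and $B'C'=BC+M_2$. Taking $B=C=0$ gives $M_2=0$. So $M_1\neq0$ by (4.2).

Put $e=m_2+n_2+2d$ and take $A,B,C$ generic. By (4.1), the leading terms of $Q$ at the point and at its image are non-zero constant multiples of

$$
\delta^{2n_1+e}A^{n_1}B^{m_2}C^{n_2}\varphi(A,BC)
\quad\text{and}\quad
\delta^{2m_1+e}(A+M_1)^{m_1}B'^{\,m_2}C'^{\,n_2}\varphi(A+M_1,BC).
$$

Their ratio tends to a non-zero limit independent of $A,B,C$. Hence $m_1=n_1$, and so both are zero. Then $\varphi(A+M_1,BC)/\varphi(A,BC)$ does not depend on $A$. Letting $A\to\infty$ shows that it equals $1$. A periodic polynomial is constant, so $\varphi$ does not depend on $I_1$.

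The same argument for $\Gamma_2$, with the indices exchanged, shows that $m_2=n_2=0$ and that $\varphi$ does not depend on $I_2$. Thus $Q^\flat$ is constant. $\square$

*Proof of Theorem 1.3.* Suppose that $G_2\ne\mathcal G_2$. By Theorem 1.2 and Lemma 2.1, we can choose the solution $\Phi$ of (2.1) so that $G_2$ is the linear group $\mathrm{Sp}_4$. Define $\Theta^a_{bc}$ in terms of the first and second derivatives of $\Phi$ at the origin by

$$
\Phi^a_{jl}=-\Theta^a_{bc}\Phi^b_j\Phi^c_l ,
$$

with summation over repeated indices. These elements are fixed by $G_2$, so they lie in $K$. Differentiating and using (2.1), we obtain

$$
X\Theta^a_{bc}-\Theta^m_{bc}\,\partial_mX^a+\Theta^a_{mc}\,\partial_bX^m+\Theta^a_{bm}\,\partial_cX^m+\partial_b\partial_cX^a=0 .\tag{4.3}
$$

Here $X^a$ are the components of $X$ along the fibres $s=\mathrm{const}$. Equation (4.3) says that the connection on these fibres with Christoffel symbols $\Theta^a_{bc}$ is invariant under $X$. It therefore holds in any fibre coordinates.

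In the coordinates $y,w,\xi,\zeta$, the symbols lie in $K_0(\epsilon)$. Let $Q$ be an irreducible factor of their least common denominator, and take a symbol with a pole of maximal order along $Q=0$. If $Q\nmid XQ$, then the first term of (4.3) has a pole of higher order than all the others, which is impossible. So $Q$ divides $XQ$.

By Proposition 4.2, either $Q$ is proportional to $\epsilon$ or $Q(O,0)\ne0$. Hence the symbols lie in $\mathcal A[1/\epsilon]$. The same is then true in the coordinates $u,v$.

Pass to the coordinates $q_j=u_j/\sqrt\epsilon$ and $r_j=v_j/\sqrt\epsilon$. The symbols now lie in $\mathbb C((s^{-1/2}))[[q,r]]$, and (3.5) becomes

$$
Xq_j=\mathcal H_j(\epsilon q_1r_1,\epsilon q_2r_2,\epsilon)\,q_j,\qquad
Xr_j=-\mathcal H_j(\epsilon q_1r_1,\epsilon q_2r_2,\epsilon)\,r_j .
$$

This field has a diagonal linear part and no quadratic part. Let $\gamma(s)$ be the coefficient of $r_1$ in $\Theta^{q_1}_{q_1q_1}$. Take the coefficient of $r_1$ in (4.3) for $a=b=c=q_1$. The four terms proportional to $\mathcal H_1(0,0,\epsilon)\gamma$ have signs $-,-,+,+$ and cancel. By (3.4), what remains is

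$$
\frac{d\gamma}{ds}=-2\epsilon\,\mathcal H_{11}(0,0,\epsilon)=\frac2s+O(s^{-2}).
$$

The derivative of an element of $\mathbb C((s^{-1/2}))$ has no term in $s^{-1}$. This contradiction proves the theorem. $\square$

## 5. Proof of Theorem 1.4

Part 1 follows from Theorems 1.2 and 1.3 and Lemma 2.1. It has the following consequence.

**Lemma 5.1.** *Let $Z$ be a representation of $\mathcal G_k$, and let $\widetilde K$ be a differential field containing $K$. Suppose that a point $\mathbf z\in\mathbb P(Z)(\widetilde K)$ represents a line stable under $D-A_k$. Then the Zariski closure of $\mathbf z$ over $K$ is defined over $\mathbb C$ and is invariant under $\mathcal G_k$.*

*Proof.* The forms of degree $d$ over $K$ that vanish at $\mathbf z$ make up a differential submodule of $S^dZ^*\otimes K$. This submodule corresponds to $\Phi Z'$ for some $G_k$-stable subspace $Z'\subset S^dZ^*$. Since $G_k=\mathcal G_k$, the spaces $\Phi Z'$ and $Z'$ have the same span. So the submodule is $Z'\otimes K$. $\square$

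Let $Z_k$ be the space of $k$-jets of functions at $0\in\mathbb C^4$, with the action $f\mapsto f\circ\gamma^{-1}$ of $\mathcal G_k$.

*Proof of part 2.* Let $\widetilde K$ be the field of meromorphic functions on the domain of $f$. Since $Df=0$, the $k$-jet of $c\mapsto f(t,\phi+c)$ is a horizontal vector in $Z_k\otimes\widetilde K$. Apply Lemma 5.1 to $\mathbb C\oplus Z_k$. The Zariski closure of this jet over $K$ is then a $\mathcal G_k$-invariant subvariety of $Z_k$ defined over $\mathbb C$. It therefore contains the orbit of the jet of $f$ at every point of the domain.

The differential of $f$ in the phase variables is not identically zero, since otherwise $Df=0$ would make $f$ constant. Where it is non-zero, $f$ can be completed to a system of canonical coordinates. So the orbit of its jet consists of all jets with the same constant term and a non-zero linear part. As $f$ takes an open set of values at such points, these orbits fill an open subset of $Z_k$. The closure is thus $Z_k$, for every $k$. $\square$

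*Proof of part 3.* Use $t,x,y,z,w,\widehat H$ as coordinates. On a generic level of $\widehat H$, an algebraic first integral restricts to an algebraic first integral of (1.1). By Theorem 1.2, this restriction is constant. $\square$

*Proof of part 4.* Identify $\mathbb C(t,\phi)$ with $K$. Suppose that $\phi$ has transcendence degree $1$, $2$ or $3$ over a differential field $\mathcal K\supset\mathbb C(t)$. Let $\mathfrak p$ be the ideal of $\phi$ over $\mathcal K$, and let $\Sigma$ be its variety. Being generic on $\Sigma$, the point $\phi$ is smooth.

Let $\mathfrak p_k\subset Z_k\otimes\mathcal K(\phi)$ be the ideal generated by the jets of $p(\phi+c)$, $p\in\mathfrak p$. Since $\mathfrak p$ is stable under differentiation along (1.1), $\mathfrak p_k$ is a differential submodule. Apply Lemma 5.1 to its Plücker point $\mathbf z_k$. We get

$$
\operatorname{trdeg}_KK(\mathbf z_k)\ \ge\ \dim\mathcal G_k\cdot\mathbf z_k .\tag{5.1}
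$$

The left side is bounded, independently of $k$, by the number of coefficients in a finite generating set of $\mathfrak p$.

To estimate the right side, choose $p\in\mathfrak p$ with $dp(\phi)\ne0$. Choose a linear form $l(c)$ that is non-zero on $T_\phi\Sigma$ and satisfies $\{l,p\}(\phi)\ne0$. Then $\{l^n,p\}=nl^{n-1}\{l,p\}$ vanishes on $\Sigma$ at $\phi$ to order exactly $n-1$. Hence no non-trivial combination of the Hamiltonians $l^2,\dots,l^{k+1}$ preserves $\mathfrak p_k$. The right side of (5.1) is therefore at least $k$, a contradiction for large $k$. This proves the first assertion.

Suppose now that $\phi$ lies in a tower $\mathbb C(t)=\mathcal K_0\subset\dots\subset\mathcal K_n$ as in the statement. Let $j$ be the least index for which $\phi$ is algebraic over $\mathcal K_j$. By the first assertion, $\phi$ has transcendence degree $4$ over $\mathcal K_{j-1}$. So the extension $\mathcal K_j/\mathcal K_{j-1}$ must be strongly normal.

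In a universal differential field, take a conjugate $\mathcal K'$ of $\mathcal K_j$ over $\mathcal K_{j-1}$ that is algebraically disjoint from $\mathcal K_j(\phi)$ over $\mathcal K_{j-1}$. By the definition of strong normality [Ko, Chapter VI], $\mathcal K'\mathcal K_j$ is generated over $\mathcal K'$ by constants. Thus $\phi$ has transcendence degree $4$ over $\mathcal K'$, and becomes algebraic after finitely many constants are adjoined. Each constant lowers the degree by at most one, so at some stage the degree is $3$. This contradicts the first assertion. $\square$

**Remark 5.2.** The parameters enter the proofs only through $h_1$, and we used only that $h_1$ is a polynomial. So Theorems 1.2–1.4 remain valid if $\big(xR_1(y,w)+zR_2(y,w)\big)/t$ is added to $H$, for arbitrary polynomials $R_1,R_2$.

## References

[B] A. Bittmann, *Doubly-resonant saddle-nodes in $\mathbb C^3$ and the fixed singularity at infinity in the Painlevé equations: formal classification*, arXiv:1505.06300.

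[CL] S. Cantat, F. Loray, *Holomorphic dynamics, Painlevé VI equation and character varieties*, arXiv:0711.1579.

[C] G. Casale, *Le groupoïde de Galois de $P_1$ et son irréductibilité*, Comment. Math. Helv. 83 (2008), 471–519.

[CD] G. Casale, D. Davy, *Spécialisation du groupoïde de Galois d'un champ de vecteurs*, arXiv:2004.09122.

[CW] G. Casale, J.-A. Weil, *Galoisian methods for testing irreducibility of order two nonlinear differential equations*, arXiv:1504.08134.

[I] H. Ito, *Convergence of Birkhoff normal forms for integrable systems*, Comment. Math. Helv. 64 (1989), 412–461.

[J] R. Jaoui, *On the density of strongly minimal algebraic vector fields*, arXiv:2301.06362.

[Kl] M. Klimeš, *Stokes phenomenon and confluence in non-autonomous Hamiltonian systems*, arXiv:1709.09078.

[Ko] E. R. Kolchin, *Differential Algebra and Algebraic Groups*, Academic Press, 1973.

[Ma] B. Malgrange, *Le groupoïde de Galois d'un feuilletage*, Monogr. Enseign. Math. 38 (2001), 465–501.

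[Mat] K. Matsuda, *Rational solutions of the Sasano system of type $A_5^{(2)}$*, SIGMA 7 (2011), 030.

[Me] V. K. Melnikov, *On the stability of the center for time-periodic perturbations*, Trans. Moscow Math. Soc. 12 (1963), 1–57.

[MRS] J. J. Morales-Ruiz, J.-P. Ramis, C. Simó, *Integrability of Hamiltonian systems and differential Galois groups of higher variational equations*, Ann. Sci. École Norm. Sup. 40 (2007), 845–884.

[Na] A. Nakamura, *Autonomous limit of 4-dimensional Painlevé-type equations and degeneration of curves of genus two*, arXiv:1505.00885.

[Ni] K. Nishioka, *A note on the transcendency of Painlevé's first transcendent*, Nagoya Math. J. 109 (1988), 63–67.

[NR] J. Nogueira, F. Reis, *Flags of foliations and transversal imprimitivity of the Painlevé equations*, arXiv:2612.27415.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

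[Sa] Y. Sasano, *Symmetries in the system of type $A_5^{(2)}$*, arXiv:0704.2327.

[St1] T. Stoyanova, *Non-integrability of the Sasano system of type $D_5^{(1)}$ and Stokes phenomena*, arXiv:2306.07062.

[St2] T. Stoyanova, *Non-integrability of the rational Sasano system of type $A_4^{(2)}$*, arXiv:2402.14351.

[St3] T. Stoyanova, *Non-integrability of the Sasano system of type $A_5^{(2)}$*, arXiv:2512.01767.

[U] H. Umemura, *Second proof of the irreducibility of the first differential equation of Painlevé*, Nagoya Math. J. 117 (1990), 125–171.

[ZF] H. Żołądek, G. Filipuk, *Painlevé equations, elliptic integrals and elementary functions*, J. Differential Equations 258 (2015), 1303–1355.
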